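\documentclass[runningheads,envcountsame]{llncs}
\usepackage{amsmath,amssymb,enumerate}

\newcommand{\ZFC}{\mathrm{ZFC}}
\newcommand{\GM}{\mathrm{GM}}
\newcommand{\ML}{\mathrm{ML}}
\newcommand{\Add}{\mathop{\mathrm{Add}}}
\newcommand{\fin}{\mathop{\mathrm{fin}}}
\newcommand{\val}{\mathop{\mathrm{val}}}
\newcommand{\Bu}{\Box^{\uparrow}}
\newcommand{\Bd}{\Box^{\downarrow}}
\newcommand{\Du}{\Diamond^{\uparrow}}
\newcommand{\Dd}{\Diamond^{\downarrow}}
\newcommand{\Sft}{\mathsf{S4.2}}
\newcommand{\Sfive}{\mathsf{S5}}
\newcommand{\St}{\mathsf{S4.2_t}}
\newcommand{\Stb}{\mathsf{S4.2_t^b}}
\newcommand{\bfL}{\mathbf{L}}
\newcommand{\Mt}{\mathbb{M}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}

\begin{document}
\title{The bimodal logic of the generic multiverse}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
We determine the \emph{modal logic of the generic multiverse}, the bimodal logic of Hamkins and L\"owe in which one operator ranges over forcing extensions and the other over grounds. If $\ZFC$ is consistent, the $\ZFC$-provable principles are exactly those of the tense logic $\St$, axiomatized by $\Sft$ for each operator and the two converse axioms. These are also exactly the principles valid in Reitz's bottomless model. For every multiverse with a bedrock, the logic is obtained by adding the McKinsey axiom for grounds. We also realize both mixed combinations of $\Sft$ and $\Sfive$ without large cardinals, and compute the bimodal logics of the resulting models.
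\end{abstract}

\section{Introduction}

\subsection{The generic multiverse}

A \emph{ground} of a model of $\ZFC$ is an inner model of $\ZFC$ over which it is a set forcing extension. Starting from a model $V$ and passing repeatedly to forcing extensions and to grounds, one obtains the \emph{generic multiverse} $\GM(V)$, whose members we call \emph{worlds}. It carries two necessity operators: $\Bu\varphi$ says that $\varphi$ holds in all forcing extensions, and $\Bd\varphi$ says that $\varphi$ holds in all grounds. The two are related as future and past are in tense logic.

Hamkins and L\"owe \cite[\S\,1.1]{HL13} posed the problem of determining the valid principles of this bimodal language, both those that $\ZFC$ proves and those that hold in the multiverse of a particular model. We solve the first problem. We solve the second for a class of multiverses that includes all those with a \emph{bedrock}, that is, a world with no proper ground.

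\subsection{The two monomodal fragments and related work}

Each operator is well understood on its own. Hamkins and L\"owe showed in \cite{HL08} that the provable logic of $\Bu$ is $\Sft$. The main theorem of their later paper \cite[Theorem 6]{HL13} says that the logic of $\Bd$ in the bottomless model of Reitz \cite{Reitz} is $\Sft$. Usuba \cite{Usuba17} then proved in $\ZFC$ that the grounds are downward directed, and so the provable logic of $\Bd$ is $\Sft$ too.

Piribauer \cite{Piribauer} studied the principles of each fragment that are valid throughout a multiverse. For $\Bu$ they are always $\Sft$. For $\Bd$ they are contained in the logic $\mathsf{S4.2Top}$ of Inamdar and L\"owe \cite{IL}, with equality if there is a bedrock, and they are contained in $\Sfive$ for multiverses obtained from suitably definable progressively closed products. For a survey of the area, see \cite{BL}.

About the interaction of the operators, \cite{HL13} shows that a model can have $\Sft$ in both directions and that no model has $\Sfive$ in both. The two mixed combinations are obtained there from an inaccessible $\delta$ with $\bfL_\delta\prec\bfL$. To our knowledge, no completeness theorem for the bimodal language has been available.

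\subsection{The results of this paper}

Let $\St$ be the least normal bimodal logic that contains $\Sft$ for $\Bu$, $\Sft$ for $\Bd$, and the \emph{converse axioms}
$$p\to\Bu\Dd p\qquad\text{and}\qquad p\to\Bd\Du p.$$
Let $\Stb$ be its normal extension by the downward McKinsey axiom
$$\Bd\Dd p\to\Dd\Bd p.$$

Our main result, Theorem~\ref{thm:main}, extends the main theorem of \cite{HL13} to the whole language: \emph{the bimodal logic of Reitz's model is exactly $\St$, and so is the $\ZFC$-provable bimodal logic}. It follows from a dichotomy, Theorem~\ref{thm:dichotomy}, for the multiverses that we call \emph{tame}: the logic of such a multiverse is $\Stb$ if it has a bedrock and $\St$ if it has none. Reitz's multiverse is tame, and so is every multiverse with a bedrock. We do not know whether the dichotomy holds without tameness (Question~\ref{q:tame}).

As in \cite{HL08,HLL}, upper bounds come from labelling the worlds by the points of a finite frame. The labellings built there from buttons and switches need only respect movement in one direction, whereas ours must respect both, at every world. We compute the label of a world by a finite automaton that reads which generic filters over the mantle the world contains. Adding a filter gives the automaton an instruction to move up, and discarding one gives an instruction to move down.

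In \S\,\ref{sec:basic} we reduce the problem to the construction of labellings and introduce tame multiverses. The forcing arguments are in \S\,\ref{sec:patterns}, and the labellings are constructed in \S\,\ref{sec:main}. In \S\,\ref{sec:combinations} we treat worlds that satisfy $\Sfive$ in one direction, among them $\bfL$.

\subsection{Definitions}

Our models are countable models of $\ZFC$, not necessarily well-founded. Their forcing extensions are formed in the usual way. All worlds of a multiverse have the same ordinals, and notions such as ``finite'' are understood internally when applied to their elements. ``Definable'' means definable without parameters. We use the standard facts on canonical models and on $\mathsf{S4}$, $\Sft$ and $\Sfive$ from \cite{BdRV}.

Grounds are uniformly definable with parameters, by the theorem of Laver \cite{Laver} and Woodin in the form given in \cite{FHR,Reitz}. Hence both operators can be expressed in the language of set theory. Following \cite{HL13}, a \emph{translation} is a map $H$ from bimodal formulas to sentences of set theory that commutes with the Boolean connectives and interprets $\Bu$ and $\Bd$ as above. We put
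\begin{align*}
\ML(V)&:=\{\varphi\,;\,V\models H(\varphi)\text{ for all translations }H\},\\
\ML(\GM(V))&:=\bigcap\{\ML(M)\,;\,M\in\GM(V)\}.
\end{align*}
The formulas in $\ML(V)$ are \emph{valid at} $V$. A formula is \emph{$\ZFC$-provable} if $\ZFC$ proves all its translations.

A \emph{frame} is a finite preorder $(F,\le)$ that has a point below all points and a point above all points. We interpret $\Bu$ by $\le$ and $\Bd$ by $\ge$. The \emph{clusters} of $F$ are the classes of the relation $v\le w\le v$. They form a partial order with a least and a greatest element. A \emph{bedrock frame} is a frame whose least cluster is a singleton.

\section{Basic results about the bimodal logic}\label{sec:basic}

We use the following known facts.
\begin{enumerate}[(F1)]
\item If $W$ is a ground of $M$ and $N$ is an inner model of $\ZFC$ with $W\subseteq N\subseteq M$, then $W$ is a ground of $N$ and $N$ is a ground of $M$. This applies to $N=W[y]$ whenever $y\in M$ is a subset of an element of $W$ \cite[Lemma 15.43]{Jech}.
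\item Any two grounds of a model have a common ground. The \emph{mantle} $\Mt$, the intersection of all grounds, is a definable inner model of $\ZFC$ \cite{FHR,Usuba17}. Consequently, any two worlds of a multiverse have a common ground and the same mantle. A bedrock, if there is one, equals $\Mt$ and is a ground of every world.
\item (Approximation.) Let $\kappa$ be regular and uncountable in $W$, and let $g$ be $W$-generic for a poset of size ${<}\kappa$. If $x\in W[g]$, $x\subseteq W$, and $x\cap a\in W$ for all $a\in W$ with $|a|^W<\kappa$, then $x\in W$ \cite[Lemma 13]{HamkinsApprox}.
\item (Easton's lemma.) With $\kappa$ and $g$ as in (F3), let $K$ be $W[g]$-generic for a poset that is ${<}\kappa$-closed in $W$. Then every sequence of ordinals of length ${<}\kappa$ in $W[g][K]$ lies in $W[g]$ \cite[Lemma 15.19]{Jech}.
\end{enumerate}

\subsection{Lower bounds, frames and labellings}

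\begin{proposition}\label{prop:sound}
Every formula of $\St$ is $\ZFC$-provable. If $\GM(V)$ has a bedrock, then $\Stb\subseteq\ML(\GM(V))$.
\end{proposition}

\begin{proof}
Both the $\ZFC$-provable formulas and $\ML(\GM(V))$ are normal bimodal logics. Upward $\Sft$ is provable by \cite[Theorem 3]{HL08}. Downward $\mathsf{S4}$ and the converse axioms are immediate, and the downward axiom $\Dd\Bd p\to\Bd\Dd p$ follows from (F2). If there is a bedrock, then $\Bd\Dd\psi$ and $\Dd\Bd\psi$ both say that $\psi$ holds in it. \qed
\end{proof}

The next lemma is a routine filtration argument. Since the two logics are finitely axiomatized and sound for the respective frames, it shows that they are decidable.

\begin{lemma}\label{lem:fmp}
A formula outside $\St$ fails at some point of a Kripke model on a frame. A formula outside $\Stb$ fails at some point of a Kripke model on a bedrock frame.
\end{lemma}

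\begin{proof}
In the canonical model of either logic, the relation for $\Bu$ is a preorder $\le$, the relation for $\Bd$ is its converse, and both are confluent. Let $\varphi$ fail at $x_0$, and restrict the model to the connected component of $x_0$. By confluence, having a common upper bound is a transitive relation, and so is having a common lower bound. Thus the component is directed in both directions.

Let $\Sigma\ni\varphi$ be finite and closed under subformulas, and identify points that agree on $\Sigma$. Put $[x]\le[y]$ if every $\Bu\psi\in\Sigma$ true at $x$ is true at $y$ and every $\Bd\psi\in\Sigma$ true at $y$ is true at $x$. This is a finite preorder, and $x\le y$ implies $[x]\le[y]$. It is therefore directed in both directions, and hence a frame. The usual induction shows that $x$ and $[x]$ satisfy the same formulas of $\Sigma$. So $\varphi$ fails at $[x_0]$.

For $\Stb$, rewrite the McKinsey axiom as $\Dd(\Bd p\vee\Bd\neg p)$. The formula in parentheses persists downward, so $\Stb$ proves $\Dd\bigwedge_{i<n}(\Bd\psi_i\vee\Bd\neg\psi_i)$ for all $\psi_0,\dots,\psi_{n-1}$. Hence some $z\le x_0$ contains $\Bd\psi\vee\Bd\neg\psi$ for every $\psi$, and then the only point below $z$ is $z$. Take a letter $r$ not in $\varphi$, change the valuation so that $r$ holds just at $z$, and include $\Bd r$ in $\Sigma$. Now $[x]\le[z]$ implies $x=z$, so the quotient is a bedrock frame. \qed
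\end{proof}

The following is the two-directional version of the labellings of \cite{HL08,HLL}.

\begin{definition}
A \emph{labelling} of a multiverse by a frame $F$ is a map $\ell$ from worlds to $F$ such that each condition $\ell(M)=v$ is expressed in $M$ by a sentence $\Phi_v$, and such that for every world $M$,
\begin{align*}
\{\ell(N)\,;\,N\text{ is a forcing extension of }M\}&=\{v\in F\,;\,v\ge\ell(M)\},\\
\{\ell(N)\,;\,N\text{ is a ground of }M\}&=\{v\in F\,;\,v\le\ell(M)\}.
\end{align*}
\end{definition}

\begin{lemma}\label{lem:transfer}
If $\ell$ is a labelling by $F$ and $\varphi$ fails at $\ell(M)$ in a Kripke model on $F$, then $\varphi\notin\ML(M)$.
\end{lemma}

\begin{proof}
Let $H(p)$ be the disjunction of the $\Phi_v$ for which $p$ holds at $v$. By induction on $\psi$, a world $N$ satisfies $H(\psi)$ if and only if $\psi$ holds at $\ell(N)$. The two displayed equations give the two modal steps. \qed
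\end{proof}

\subsection{Tame multiverses}

\begin{definition}\label{def:tame}
Let $\kappa$ be regular and uncountable in $\Mt$. A \emph{$\kappa$-base} of a world $M$ is a ground $W$ of $M$ such that every sequence of ordinals of length ${<}\kappa$ in $W$ lies in $\Mt$, and $M$ is an extension of $W$ by a poset of size ${<}\kappa$.

A multiverse is \emph{tame} if there is a proper class $C$ of uncountable regular cardinals of $\Mt$, definable in $\Mt$, such that for each world $M$ and all sufficiently large $\kappa\in C$,
$$M\text{ has a $\kappa$-base, and }(\kappa^+)^{\Mt}\text{ is a cardinal in }M.\eqno(\dagger)$$
\end{definition}

In a $\kappa$-base, each regular cardinal $\lambda\le\kappa$ of $\Mt$ is still regular, and each ${<}\lambda$-closed poset of $\Mt$ is still ${<}\lambda$-closed.

\emph{Reitz's model} is $\bfL[G]$, where $G$ is generic over a countable model of $\mathbf{V}=\bfL$ for the Easton product $\PP$ of the posets $\Add(\gamma,1)$, with $\gamma$ ranging over all regular cardinals. The analysis of its grounds in the next proof is due to Reitz \cite{Reitz}.

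\begin{proposition}\label{prop:tame}
Every multiverse with a bedrock is tame. The multiverse of Reitz's model has mantle $\bfL$ and no bedrock, and it is tame with $C$ the class of double successor cardinals of $\bfL$.
\end{proposition}

\begin{proof}
If there is a bedrock, then $\Mt$ is a $\kappa$-base of any given world for all large regular $\kappa$, and the forcing preserves $\kappa^+$.

For Reitz's model, recall that $\PP$ preserves cardinals. For $\theta\in C$, it factors into the part below $\theta$, of size ${<}\theta$, and a ${<}\theta$-closed tail. Write $G=G_\theta\times G^\theta$ accordingly. Sequences of ordinals of length ${<}\theta$ in $\bfL[G]$ lie in $\bfL[G_\theta]$, and those in $\bfL[G^\theta]$ lie in $\bfL$ \cite[Chapter 15]{Jech}.

Suppose that $\bfL[G]$ is an extension of $W$ by a poset of size ${<}\theta$, where $\theta\in C$, and let $x\in\bfL[G^\theta]$ be a set of ordinals. A set of ordinals $a\in W$ of size ${<}\theta$ lies in $\bfL[G_\theta]$, so it is covered by some $b\in\bfL$ of size ${<}\theta$. Since $x\cap b\in\bfL$, we get $x\cap a\in W$. By (F3), $\bfL[G^\theta]\subseteq W$. By (F1) and (F2), every world $M$ therefore has some $\bfL[G^\theta]$ as a ground. It follows that $\Mt=\bfL$ and that $\bfL$ is not a world.

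If $\kappa\in C$ exceeds $\theta$ and the size of a poset leading from $\bfL[G^\theta]$ to $M$, then $M$ is an extension of $\bfL[G^\kappa]$ by a poset of size ${<}\kappa$. This gives $(\dagger)$. \qed
\end{proof}

\section{Patterns of generic filters}\label{sec:patterns}

Fix a tame multiverse and a class $C$ witnessing this. We make the following definitions in $\Mt$. By recursion, let
$$\sigma_\xi:=\sup\{\kappa_\eta\,;\,\eta<\xi\}\qquad\text{and}\qquad\kappa_\xi:=\min\{\kappa\in C\,;\,\kappa>2^{\sigma_\xi}\}.$$
Note that $\xi\le\sigma_\xi<\kappa_\xi$. Let $\QQ_\xi$ be the poset of sequences of length ${<}\kappa_\xi$, ordered by end extension, with values in $2$ if $\xi<\omega$ and in $\kappa_\xi^+$ if $\xi\ge\omega$. Thus $\QQ_\xi$ is $\Add(\kappa_\xi,1)$ for finite $\xi$, and it collapses $\kappa_\xi^+$ for infinite $\xi$. (Successors of the $\kappa_\xi$ are always those of $\Mt$.) In both cases, an $\Mt$-generic filter yields a function on $\kappa_\xi$ that is not in $\Mt$, although all its proper initial segments are.

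For a countable set of ordinals $A$, let $\QQ_A$ be the full support product of the $\QQ_\xi$ with $\xi\in A$. Since $|\QQ_\eta|\le 2^{\kappa_\eta}$, we have
\begin{equation}\label{eq:size}
|\QQ_A|<\kappa_\xi\ \text{ if }A\subseteq\xi,\qquad \QQ_A\text{ is ${<}\kappa_\xi$-closed if }A\cap\xi=\varnothing.
\end{equation}

We arrange the ordinals in rows. The \emph{cell} $(\alpha,n)$ is the ordinal $\omega\cdot\alpha+n$, \emph{row $\alpha$} is $\{(\alpha,n)\,;\,n<\omega\}$, and a \emph{tail} of row $\alpha$ is a nonempty final segment of it. The \emph{pattern} of a world $M$ consists of
\begin{align*}
X(M)&:=\{\xi\,;\,M\text{ has an $\Mt$-generic filter on }\QQ_\xi\},\\
R(M)&:=\{\alpha\,;\,M\text{ has an $\Mt$-generic filter on $\QQ_T$ for a tail $T$ of row }\alpha\}.
\end{align*}
Both are uniformly definable in $M$, and both can only grow in forcing extensions. If $\alpha\in R(M)$, then $X(M)$ contains a tail of row $\alpha$. By the second clause of $(\dagger)$, $X(M)$ is bounded, so $X(M)$ and $R(M)$ are sets in $M$.

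\subsection{Moving up and moving down}

\begin{lemma}\label{lem:up}
For each world $M$, the following hold for all sufficiently large $\beta$.
\begin{enumerate}[(a)]
\item For every $n$, there is a forcing extension $N$ of $M$ with $X(N)=X(M)\cup\{(\beta,n)\}$ and $R(N)=R(M)$.
\item There is a forcing extension $N$ of $M$ such that $X(N)$ is the union of $X(M)$ and row $\beta$, and $R(N)=R(M)\cup\{\beta\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\beta>0$ be so large that $X(M)\subseteq\omega\cdot\beta$ and $(\dagger)$ holds at $\kappa_\xi$ for all $\xi\ge\omega\cdot\beta$. Let $A$ be $\{(\beta,n)\}$ in case (a) and row $\beta$ in case (b), and let $N$ be an extension of $M$ by $\QQ_A$. Then $A\subseteq X(N)$, and $\beta\in R(N)$ in case (b).

Put $\xi=\min A$. By (F4), applied over a $\kappa_\xi$-base of $M$, the forcing adds no sequences of ordinals of length ${<}\kappa_\xi$ to $M$. By (\ref{eq:size}), it adds no filter on any $\QQ_B$ with $B\subseteq\xi$. So $X$ is unchanged below $\xi$, and $R$ is unchanged below $\beta$.

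If $\eta$ lies above all of $A$, then $|\QQ_A|<\kappa_\eta$. Hence $\kappa_\eta^+$ remains a cardinal in $N$, and $\eta\notin X(N)$. Thus $X(N)=X(M)\cup A$. This also determines the rest of $R(N)$, because $X(N)$ contains a tail of every row in $R(N)$. \qed
\end{proof}

\begin{lemma}\label{lem:down}
Suppose that $\alpha\in R(M)$, and that $Y\subseteq X(M)$ has finite symmetric difference with row $\alpha$. Then $M$ has a ground $N$ with $X(N)=Y$ and $R(N)=\{\alpha\}$.
\end{lemma}

\begin{proof}
We first find in $M$ an $\Mt$-generic filter $K$ on $\QQ_Y$. Split $Y$ into consecutive pieces $A_0<\dots<A_m$, one of them a tail of row $\alpha$ and the others singletons, such that $M$ has an $\Mt$-generic filter $K_i$ on each $\QQ_{A_i}$. By (\ref{eq:size}), every subset of $\QQ_{A_0\cup\dots\cup A_i}$ in $\Mt[K_{i+1}]$ lies in $\Mt$. So if $K_0\times\dots\times K_i$ is generic over $\Mt$, it is generic over $\Mt[K_{i+1}]$. By induction and the product lemma, $K=K_0\times\dots\times K_m$ is $\Mt$-generic.

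Choose $\zeta$ such that $X(M)\subseteq\zeta$ and $M$ has a $\kappa_\zeta$-base $W$. Every subset of $\QQ_Y$ in $W$ lies in $\Mt$, so $K$ is $W$-generic. By (F1), $N=W[K]$ is a ground of $M$. Clearly $Y\subseteq X(N)\subseteq\zeta$ and $\alpha\in R(N)$.

Suppose that $\eta\in X(N)\setminus Y$, and let $c\in N$ be the function on $\kappa_\eta$ given by an $\Mt$-generic filter on $\QQ_\eta$. In $W$, the poset $\QQ_Y$ is the product of $\QQ_{Y\cap\eta}$, which has size ${<}\kappa_\eta$, and $\QQ_{Y\setminus\eta}$, which is ${<}\kappa_{\eta+1}$-closed. By (F4), $c$ lies in the extension of $W$ by the first factor. Its proper initial segments are in $W$, so $c\in W$ by (F3). As $\kappa_\eta<\kappa_\zeta$, we get $c\in\Mt$, a contradiction. Hence $X(N)=Y$, and so $R(N)=\{\alpha\}$. \qed
\end{proof}

Call a world $N$ \emph{central} if $X(N)$ is row $0$ and $R(N)=\{0\}$. Central worlds exist: force over any world with the product along row $0$, and apply Lemma~\ref{lem:down}.

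\subsection{A downward dial}

If there is no bedrock, we must also be able to change the label by passing to a ground when the pattern is empty. For this we need a dial, in the terminology of \cite{HLin}. Write $\fin(\gamma)=n$ if $\gamma=\omega\cdot\alpha+n$.

\begin{lemma}\label{lem:dial}
Suppose that there is no bedrock. Then one can define, uniformly in each world $N$, a natural number $t(N)$ such that every world $M$ has, for every $k\ge1$, a ground $N$ with $X(N)=\varnothing$ and $t(N)=k$.
\end{lemma}

For Reitz's multiverse, which is all that Theorem~\ref{thm:main} requires, this is easy. Let $t(N)=\fin(\gamma)$ for the least $\gamma$ such that $\aleph_\gamma^{\bfL}$ has a nonconstructible subset in $N$, and take $N=\bfL[G^\theta]$ with $\theta=\aleph^{\bfL}_{\omega\cdot\alpha+k}$ and $\alpha$ large.

In general we have no control over the levels at which new sets appear. We shall instead mark the $k$th such level by coding one of its new sets into the choice of the later levels. A similar use of a generic set to select coordinates of a product occurs in \cite[Theorem 34]{FHR}.

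\begin{proof}
Call a set $x$ \emph{$\xi$-new} if it is a bounded subset of $\kappa_\xi$, $x\notin\Mt$, and $x\cap a\in\Mt$ for all $a\in\Mt$ with $|a|^{\Mt}<\sigma_\xi$. Let $Z(N)$ be the class of $\xi$ such that $N$ has a $\xi$-new set. We show in Step 1 that this class is unbounded. Let $z_0<z_1<\cdots$ enumerate its \emph{isolated} points, those that are not limits of smaller elements. Define $t(N)$ as the least $j<\omega$ such that
$$\langle z_i\,;\,i<\kappa_{z_j}\rangle\notin\Mt,$$
and as $0$ if there is no such $j$.

\smallskip\noindent\emph{Step 1: the bases.}
Fix $M$. Choose $\varepsilon$ such that $X(M)\subseteq\varepsilon$ and $M$ has a $\kappa_\eta$-base $W_\eta$ for every $\eta\ge\varepsilon$. By (F3), a set of ordinals $x\in M$ lies in $W_\eta$ if and only if $x\cap a\in\Mt$ for all $a\in\Mt$ with $|a|^{\Mt}<\kappa_\eta$. Therefore, if $\varepsilon\le\eta<\xi$, then $W_\xi\subseteq W_\eta$, and every $\xi$-new set of $M$ lies in $W_\eta$.

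Since there is no bedrock, $W_\eta\ne\Mt$. Let $\delta$ be least such that some $x\subseteq\delta$ lies in $W_\eta\setminus\Mt$, and let $\xi$ be least with $\delta<\kappa_\xi$. Then $\xi>\eta$ and $\sigma_\xi\le\delta$. If $a\in\Mt$ and $|a|^{\Mt}<\sigma_\xi$, then $x\cap a$ is coded over $\Mt$ by a subset of an ordinal below $\delta$, and so it lies in $\Mt$. Thus $x$ is $\xi$-new, and $Z(M)$ is unbounded.

\smallskip\noindent\emph{Step 2: the ground $N$.}
Recursively, let $\xi_i$ be the least element of $Z(M)$ greater than $\sup(\{\varepsilon\}\cup\{\xi_j\,;\,j<i\})+1$. Given $k$, put $\kappa=\kappa_{\xi_k}$ and $W^*=W_{\xi_k+1}$, and fix $\zeta>\sup_{i<\kappa}\xi_i$. By Step 1, $W^*$ contains all $\xi$-new sets of $M$ for $\xi>\xi_k+1$. So we can choose $\xi_i$-new sets $x_i\in M$ for $i<\kappa$ in such a way that $\langle(\xi_i,x_i)\,;\,k<i<\kappa\rangle\in W^*$. Every $\kappa$-sequence of ordinals in $W^*$ lies in $\Mt$, and so $\langle\xi_i\,;\,i<\kappa\rangle\in\Mt$. Moreover,
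\begin{equation}\label{eq:upper}
\langle x_i\,;\,i<\kappa,\ \xi_i>\xi\rangle\in W_\xi\qquad\text{for all }\xi\ge\varepsilon.
\end{equation}
Indeed, each term lies in $W_\xi$ by Step 1. If $\xi\le\xi_k+1$, then (\ref{eq:upper}) follows from $W^*\subseteq W_\xi$. Otherwise $W_\xi\subseteq W^*$. Code the terms by ordinals, using a well-ordering in $W_\xi$ of its power set of $\kappa_\zeta$. The sequence of codes lies in $W^*$, hence in $\Mt$, and $W_\xi$ can decode it.

Now let
\begin{gather*}
I:=\kappa\setminus\{\omega+\nu\,;\,\nu\in x_k\},\qquad E:=\{\xi_i\,;\,i\in I\},\\
y:=\{\langle i,\nu\rangle\,;\,i\in I,\ \nu\in x_i\},\qquad N:=W_\zeta[y].
\end{gather*}
The set $I$ contains $\omega$ and has order type $\kappa$. By (F1), $N$ is a ground of $M$. By (\ref{eq:upper}),
\begin{equation}\label{eq:low}
N\subseteq W_\xi\qquad\text{whenever }\varepsilon\le\xi<\xi_0.
\end{equation}
We have $X(N)\subseteq X(M)\subseteq\varepsilon$, and $W_\varepsilon$ has no $\Mt$-generic filter on $\QQ_\eta$ for $\eta<\varepsilon$. So $X(N)=\varnothing$.

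\smallskip\noindent\emph{Step 3: the isolated points of $Z(N)$ up to $\zeta$ are exactly the elements of $E$.}
Clearly $E\subseteq Z(N)$, and no element of $E$ is a limit point of $E$. It therefore suffices to show that $\xi\notin Z(N)$ whenever $\xi\le\zeta$ lies outside the closure of $E$. For $\xi<\xi_0$ this follows from (\ref{eq:low}), applied to $\max(\xi,\varepsilon)$.

Otherwise, let $\eta=\sup(E\cap\xi)$, so that $\varepsilon<\eta<\xi$. Write $M=W_\eta[g]$, where $g$ is generic for a poset on an ordinal below $\kappa_\eta$. The set $y^-=\{\langle i,\nu\rangle\in y\,;\,\xi_i<\xi\}$ is contained in $\gamma\times\gamma$ for some $\gamma<\kappa_\eta$. This is because its indices satisfy $i\le\xi_i\le\eta$, we have $x_i\subseteq\sigma_\eta$ if $\xi_i<\eta$, and $x_i$ is bounded in $\kappa_\eta$ if $\xi_i=\eta$. The poset and a nice name for $y^-$ are thus coded by bounded subsets of $\kappa_\eta$ in $W_\eta$, and so they lie in $\Mt$. As $W_\xi\subseteq W_\eta$, the filter $g$ is $W_\xi$-generic, and $y^-\in W_\xi[g]$.

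The set $x_k$ also lies in $W_\xi[g]$: it is a section of $y^-$ if $\xi_k<\xi$, and it lies in $W_\xi$ if $\xi_k>\xi$. Hence $I\in W_\xi[g]$. By (\ref{eq:upper}) and $\xi\notin E$, we get $y\in W_\xi[g]$, and so $N\subseteq W_\xi[g]$. Since $\kappa_\eta\le\sigma_\xi$, a $\xi$-new set in $W_\xi[g]$ would lie in $W_\xi$ by (F3). Being bounded in $\kappa_\xi$, it would then lie in $\Mt$. Thus $\xi\notin Z(N)$.

\smallskip\noindent\emph{Step 4: $t(N)=k$.}
By Step 3, $\langle z_i\,;\,i<\kappa\rangle$ enumerates $E$, and $z_j=\xi_j$ for $j\le k$. This enumeration is not in $\Mt$, since together with $\langle\xi_i\,;\,i<\kappa\rangle$ it determines $x_k$. If $j<k$, then $\xi_j+1<\xi_k$, so $x_k$ and $E$ lie in $W_{\xi_j+1}$. The sequence of the first $\kappa_{\xi_j}$ elements of $E$ therefore lies in $\Mt$. \qed
\end{proof}

\section{$\St$ as the modal logic of the generic multiverse}\label{sec:main}

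\subsection{An automaton}

Let $P$ be a finite partial order with least element $0$ and greatest element $1$. Fix a periodic surjection $\tau:\omega\to P\cup\{*\}$. If $\tau(n)=*$, we call $n$ \emph{idle} and let $u_n$ and $d_n$ be the identity on $P$. If $\tau(n)=q\in P$, we let
$$u_n(p):=\begin{cases}q&\text{if }p<q,\\ 1&\text{otherwise,}\end{cases}
\qquad\qquad
d_n(p):=\begin{cases}q&\text{if }p>q,\\ 0&\text{otherwise.}\end{cases}$$
These maps are monotone, and $d_n(p)\le p\le u_n(p)$. If $n$ is not idle and $p\ne1$, then $u_n(p)>p$.

Let $s\in P$ and $D,U\subseteq\omega$, with $D$ finite. Put $p_0=s$, and obtain $p_{n+1}$ from $p_n$ by applying first $d_n$, if $n\in D$, and then $u_n$, if $n\in U$. Beyond $D$ this sequence is nondecreasing, so it has an eventual value, which we denote by $\val(s,D,U)$. Idle numbers in $D$ or $U$ have no effect on it.

\begin{lemma}\label{lem:automaton}
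Let $p=\val(s,D,U)$.
\begin{enumerate}[(a)]
\item If $D'\subseteq D$ and $U'\supseteq U$, then $\val(s,D',U')\ge p$.
\item If $U$ contains infinitely many non-idle numbers, then $p=1$.
\item There is a finite $U'\subseteq U$ with $\val(s,D,U')=p$.
\item If $q>p$, then $\val(s,D,U\cup\{n\})=q$ for some $n$.
\item If $q<p$ and $U$ is finite, then $\val(s,D\cup\{n\},U)=q$ for some $n$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), compare the two sequences term by term. For (b), each non-idle $n\in U$ beyond $D$ strictly raises the current value unless it is $1$. For (c), cut $U$ off at a stage beyond $D$ at which the sequence has stabilized.

In (d) we have $p\ne1$, so $U$ has only finitely many non-idle elements. Choose $n$ with $\tau(n)=q$ beyond these and beyond $D$. The new sequence has value $p$ at stage $n$ and value $q$ at all later stages. For (e), choose $n$ with $\tau(n)=q$ beyond $D\cup U$ and argue in the same way. \qed
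\end{proof}

\subsection{The labelling}

We feed the pattern of a world to this automaton. The missing cells of the first row in $R(M)$ are the downward instructions, and the occupied cells of all later rows are the upward instructions. A second row in $R(M)$ then forces the value $1$. This keeps the value monotone when a forcing extension changes which row comes first.

\begin{theorem}\label{thm:label}
Consider a tame multiverse, a frame $F$, and a point $w\in F$. If the multiverse has a bedrock, assume that $F$ is a bedrock frame. Then there is a labelling of the multiverse by $F$ that gives the label $w$ to every central world.
\end{theorem}

\begin{proof}
Let $P$ be the partial order of clusters of $F$, and write $[v]$ for the cluster of $v$. Put $s_0=[w]$, and $s_\alpha=0$ for $\alpha>0$.

We first assign a cluster $f(M)$ to each world. If $R(M)=\varnothing$, let $f(M)=0$ and $D(M)=\varnothing$. Otherwise, let $\alpha=\min R(M)$ and
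\begin{align*}
D(M)&:=\{n\,;\,(\alpha,n)\notin X(M)\},\\
U(M)&:=\{n\,;\,(\beta,n)\in X(M)\text{ for some }\beta>\alpha\},\\
f(M)&:=\val(s_\alpha,D(M),U(M)).
\end{align*}
Here $D(M)$ is finite because $\alpha\in R(M)$.

To select a point of the cluster, let $h(M)$ be the least $\beta$ with $X(M)\subseteq\omega\cdot\beta$, and put
$$e(M):=\begin{cases}|D(M)|+\fin(h(M))&\text{if }X(M)\ne\varnothing,\\ t(M)&\text{if }X(M)=\varnothing.\end{cases}$$
The function $t$ comes from Lemma~\ref{lem:dial} if there is no bedrock, and is constantly $0$ otherwise. Index the points of each cluster $q$ by the residues modulo $|q|$, giving $w$ the residue of $1$. Let $\ell(M)$ be the point of $f(M)$ whose index is the residue of $e(M)$.

Each condition $\ell(M)=v$ is expressed by a sentence, since the pattern and $t$ are definable and the automaton is given by finitely many data. A central world $N$ has $f(N)=[w]$ and $e(N)=1$, so $\ell(N)=w$. It remains to verify three properties.

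\smallskip\noindent\emph{If $N$ is a forcing extension of $M$, then $\ell(M)\le\ell(N)$.}
We need $f(M)\le f(N)$, which is trivial if $R(M)=\varnothing$. Otherwise, let $\alpha=\min R(M)$, and note that $\min R(N)\le\alpha$. If equality holds, then $D(N)\subseteq D(M)$ and $U(N)\supseteq U(M)$, and Lemma~\ref{lem:automaton}(a) applies. If $\min R(N)<\alpha$, then $U(N)$ is cofinite, because $X(N)$ contains a tail of row $\alpha$. Then $f(N)=1$ by Lemma~\ref{lem:automaton}(b).

\smallskip\noindent\emph{If $v\ge\ell(M)$, then some forcing extension of $M$ has label $v$.}
We apply Lemma~\ref{lem:up} at most three times, each time at a row $\beta>0$ above the current pattern.

First, if $R(M)=\varnothing$, add a whole row $\beta$. The new value of $f$ is $\val(0,\varnothing,\varnothing)=0$, as before. So we have a world with nonempty $R$ and with $f\le[v]$. Second, if $f<[v]$, add a cell $(\beta,n)$ with $n$ given by Lemma~\ref{lem:automaton}(d). This leaves $R$ and $D$ unchanged and adds $n$ to $U$, so now $f=[v]$. Third, add a cell $(\beta,n)$ with $n$ idle. This leaves $f$ and $D$ unchanged and makes $h$ equal to $\beta+1$. All large $\beta$ are available, so we can give $e$ any residue modulo $|[v]|$, and in particular reach the label $v$.

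\smallskip\noindent\emph{If $v\le\ell(M)$, then some ground of $M$ has label $v$.}
Suppose first that $R(M)=\varnothing$, so that $v$ and $\ell(M)$ lie in the least cluster. If there is a bedrock, then $v=\ell(M)$, and $M$ itself will do. If there is none, apply Lemma~\ref{lem:dial} with $k$ congruent to the index of $v$.

Now suppose that $R(M)\ne\varnothing$, and let $\alpha=\min R(M)$. By Lemma~\ref{lem:automaton}(c) and (e), there are finite sets $U\subseteq U(M)$ and $D\supseteq D(M)$ with $\val(s_\alpha,D,U)=[v]$. For each $n\in U$, pick $\beta_n>\alpha$ with $(\beta_n,n)\in X(M)$. Let $\beta$ be the maximum of $\alpha$ and the $\beta_n$. By adding idle numbers to $D$, arrange that $|D|+\fin(\beta+1)$ is congruent to the index of $v$. Lemma~\ref{lem:down}, applied to
$$Y=\{(\alpha,n)\,;\,n\notin D\}\cup\{(\beta_n,n)\,;\,n\in U\},$$
gives a ground $N$ with $R(N)=\{\alpha\}$, $D(N)=D$, $U(N)=U$ and $h(N)=\beta+1$. Its label is $v$. \qed
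\end{proof}

\subsection{The completeness theorems}

\begin{theorem}\label{thm:dichotomy}
Let $V$ be a model of $\ZFC$.
\begin{enumerate}[(a)]
\item If $\GM(V)$ has a bedrock, then $\ML(\GM(V))=\Stb$.
\item If $\GM(V)$ is tame and has no bedrock, then $\ML(\GM(V))=\St$.
\end{enumerate}
In both cases, $\ML(N)=\ML(\GM(V))$ for every central world $N$.
\end{theorem}

\begin{proof}
By Proposition~\ref{prop:tame}, the multiverse is tame in both cases. Let $\Lambda$ be the logic in question and let $N$ be central. Proposition~\ref{prop:sound} gives $\Lambda\subseteq\ML(\GM(V))\subseteq\ML(N)$. If $\varphi\notin\Lambda$, then by Lemma~\ref{lem:fmp} it fails at a point $w$ of a Kripke model on a frame, which in case (a) is a bedrock frame. Theorem~\ref{thm:label} gives a labelling with $\ell(N)=w$. By Lemma~\ref{lem:transfer}, $\varphi\notin\ML(N)$. \qed
\end{proof}

Part (a) applies to the multiverse of $\bfL$. It also applies to the multiverse of any model with an extendible cardinal, since the mantle of such a model is a ground \cite{Usuba19}.

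\begin{theorem}\label{thm:main}
Assume that $\ZFC$ is consistent. Then the bimodal formulas valid at Reitz's model are exactly those of $\St$, and so are the $\ZFC$-provable bimodal formulas.
\end{theorem}

\begin{proof}
By Proposition~\ref{prop:tame}, the multiverse of $\bfL[G]$ is tame, has no bedrock, and has mantle $\bfL$. Since $\PP$ preserves cardinals, $X(\bfL[G])$ is contained in row $0$. Easton support on the countable set $\{\kappa_n\,;\,n<\omega\}$ is full support, so $G$ yields an $\bfL$-generic filter on the product along row $0$. Hence $\bfL[G]$ is central, and $\ML(\bfL[G])=\St$ by Theorem~\ref{thm:dichotomy}. Every $\ZFC$-provable formula is valid at $\bfL[G]$, and Proposition~\ref{prop:sound} gives the other inclusion. \qed
\end{proof}

The following case is not covered by our arguments.

\begin{question}\label{q:tame}
Is $\ML(\GM(V))=\St$ whenever $\GM(V)$ has no bedrock, whether or not it is tame?
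\end{question}

\section{Combinations}\label{sec:combinations}

An individual world may validate more than its multiverse does. Call $M$ \emph{downward maximal} if $\Dd\Bd p\to p$ is valid at $M$, and \emph{upward maximal} if $\Du\Bu p\to p$ is. The latter is the maximality principle of \cite{HamkinsMP}. For a logic $\Lambda$, put
$$\Lambda^{\downarrow}:=\{\varphi\,;\,\Dd\Bd\varphi\in\Lambda\}\qquad\text{and}\qquad\Lambda^{\uparrow}:=\{\varphi\,;\,\Du\Bu\varphi\in\Lambda\}.$$
By Lemma~\ref{lem:fmp}, $(\St)^{\downarrow}$ consists of the formulas that hold throughout the least cluster in every Kripke model on a frame, and $(\St)^{\uparrow}$ is described in the same way by the greatest cluster. The same holds for $\Stb$ and bedrock frames.

\begin{theorem}\label{thm:maximal}
Suppose that $\GM(M)$ is tame, and let $\Lambda=\ML(\GM(M))$. If $M$ is downward maximal, then $\ML(M)=\Lambda^{\downarrow}$. If $M$ is upward maximal, then $\ML(M)=\Lambda^{\uparrow}$. In particular, every model with no proper ground, such as $\bfL$, has the bimodal logic $(\Stb)^{\downarrow}$.
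\end{theorem}

\begin{proof}
Let $M$ be downward maximal. If $\varphi\in\Lambda^{\downarrow}$ and $H$ is a translation, then $M\models\Dd\Bd H(\varphi)$, and so $M\models H(\varphi)$.

If $\varphi\notin\Lambda^{\downarrow}$, then $\varphi$ fails at a point $w$ of the least cluster in a Kripke model on a frame $F$, which is a bedrock frame if $\Lambda=\Stb$. Theorem~\ref{thm:label} gives a labelling $\ell$ by $F$. Let $\psi$ be the sentence saying that the label lies in the least cluster. Then $M\models\Dd\Bd\psi$, so $M\models\psi$. Composing $\ell$ with a permutation of that cluster, we may assume that $\ell(M)=w$. By Lemma~\ref{lem:transfer}, $\varphi\notin\ML(M)$.

The upward case is symmetric. A model with no proper ground is a bedrock and is trivially downward maximal. \qed
\end{proof}

Our last result removes the inaccessible cardinal from \cite[Theorems 8 and 9]{HL13} and specifies the whole bimodal logic of the models obtained.

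\begin{theorem}
If $\ZFC$ is consistent, then there are models $M_0$ and $M_1$ of $\ZFC$ with $\ML(M_0)=(\St)^{\downarrow}$ and $\ML(M_1)=(\St)^{\uparrow}$. The modal logics of forcing and of grounds are respectively $\Sft$ and $\Sfive$ at $M_0$, and $\Sfive$ and $\Sft$ at $M_1$.
\end{theorem}

\begin{proof}
We use a compactness argument as in \cite{HamkinsMP}. Let $\chi$ be the sentence saying that the mantle is not a ground and that, in every forcing extension of every ground, $(\dagger)$ holds at all sufficiently large double successor cardinals of the mantle. By Proposition~\ref{prop:tame}, $\chi$ holds throughout Reitz's multiverse. By (F2), every model of $\ZFC+\chi$ has a tame multiverse with no bedrock.

Given sentences $\psi_1,\dots,\psi_n$, start at Reitz's model and treat them in turn. If the current world has a ground satisfying $\Bd\psi_i$, move to that ground. Otherwise $\Dd\Bd\psi_i$ is false in the current world and in all its grounds. In either case $\Dd\Bd\psi_i\to\psi_i$ holds from then on. By compactness, $\ZFC+\chi$ has a countable downward maximal model $M_0$. The same argument with forcing extensions gives an upward maximal model $M_1$. Theorems~\ref{thm:dichotomy} and~\ref{thm:maximal} identify their bimodal logics.

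Looking upward from the least cluster of a frame, one sees an arbitrary finite rooted directed preorder, and these characterize $\Sft$. Looking downward, one sees an arbitrary finite cluster, and these characterize $\Sfive$. This gives the two fragments at $M_0$, and the argument for $M_1$ is symmetric. \qed
\end{proof}

\end{document}
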